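# Criticality in the disordered $N$-color Ashkin-Teller model beyond one loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-dimensional $N$-color Ashkin-Teller model with quenched disorder has been argued to possess, for every $N>1$, a line of random fixed points with continuously varying magnetic exponents. This line solves both the one-loop renormalization group equations and the fixed point equations of scale invariant scattering theory. We determine the fixed points near the decoupled Ising point to all orders of perturbation theory. The line is lifted at two loops, where it becomes a renormalization group trajectory, and no deformation of it survives. The magnetic exponents along this trajectory keep their Ising values to all orders. For real disorder, no random fixed point exists near the Ising point even if all couplings depend on color. At arbitrary disorder strength, a symmetry of the replicated lattice Hamiltonian reduces the 21 known families of scattering solutions to four, all in closed form and isolated at fixed $N$.

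## 1 Introduction

Whether quenched disorder produces new critical behavior is especially hard to decide when it is marginal in the renormalization group (RG) sense [1]. The two-dimensional $N$-color Ashkin-Teller model [2] is a basic example, since both the disorder and the coupling among its $N$ Ising copies are marginal at the decoupling point. One-loop studies found flows that return to the Ising fixed point [3–6]. Some simulations agree with this picture [7], while others reported exponents that depend on the system parameters [8, 9].

In recent years the problem has been approached through scale invariant scattering theory [10], which imposes crossing and unitarity on the amplitudes of a fixed point. Delfino [11] found that these equations have a one-parameter family of solutions for every $N>1$, and that its weak disorder limit solves the one-loop RG equations. Makoudi and Delfino [12] then listed 21 families of disordered solutions, nine of them studied numerically. They concluded that weak disorder is characterized by this line, called L1, with Ising thermal exponents and continuously varying magnetic exponents. The magnetic exponents were not computed, and every solution of the scattering equations was taken to be a fixed point.

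In the present paper we determine which weakly coupled solutions are fixed points, and sharpen the classification at strong disorder. The results are the following.

1. In the coupling space of [11, 12], the only fixed points near the Ising point are that point itself and, for $N=2$, the line of the pure model. L1 is an RG trajectory.
2. For real disorder, the absence of nearby random fixed points extends to all $N^2$ couplings allowed when color permutation symmetry is dropped.
3. Along the trajectory L1, all correlation functions of a single color are those of the pure Ising model.
4. For the lattice model considered in [12], only four disordered scattering solutions have the required symmetry. L1 is not among them.

The first three results hold to all orders of replica symmetric perturbation theory, and the fourth is nonperturbative. They correct the conclusions of [11, 12] on weak disorder, although L1 remains a valid solution of the scattering equations.

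Two-loop equations for four-fermion theories are not new [13–15]. They have been used to study fixed lines in pure systems [16], and related expansions exist for coupled random Potts models [17]. We give a short derivation of the form we need. To our knowledge, its consequences for L1 and the all-order statements above have not appeared before.

Section 2 sets up the two kinds of fixed point equations. Section 3 obtains the two-loop equations from the pure model, and section 4 determines the fixed points with disorder. Critical indices are discussed in section 5, and section 6 concludes.

## 2 Fixed point equations

The lattice Hamiltonian is

$$
H=-\sum_{\langle x,y\rangle}\Big[J_{xy}\sum_{a=1}^N\sigma_a(x)\sigma_a(y)+K_{xy}\sum_{a\neq b}\sigma_a(x)\sigma_a(y)\sigma_b(x)\sigma_b(y)\Big],\tag{1}
$$

with $\sigma_a=\pm1$, $N\ge2$, and random couplings $J_{xy}$, $K_{xy}$. The disorder average introduces replicas $i=1,\dots,n$, with $n\to0$. We then have $M=Nn$ Ising copies, labeled by $I=(a,i)$.

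We first recall the scattering equations [11, 12]. Let $U_{IJ}$ be the amplitude for $II\to JJ$. It equals

- $S_0$ if $I=J$,
- $S_1$ if only the colors differ,
- $S_7$ if only the replicas differ,
- $S_4$ if both differ.

In the last three cases the transmission amplitudes are $S_2$, $S_8$ and $S_5$, respectively. Crossing makes $S_0,S_2,S_5,S_8$ real and fixes the reflection amplitudes. With $S_k=X_k+iY_k$, unitarity reads

$$
UU^\dagger=1,\qquad X_kS_{k+1}=0,\qquad |S_k|^2+S_{k+1}^2=1,\qquad k=1,4,7.\tag{2}
$$

Hence each of $S_1,S_4,S_7$ is either imaginary with modulus at most 1, or has modulus 1. The solution L1 connected to the Ising point has $S_0=-1$, $S_7=0$ and $S_1=S_4=iY$, with $Y$ free.

Near the decoupled Ising point the scaling theory is

$$
\mathcal H=\sum_I\mathcal H_I^0-\kappa\sum_{I<J}g_{IJ}\int d^2x\,\varepsilon_I\varepsilon_J .\tag{3}
$$

Here $\mathcal H^0_I$ describes a massless neutral fermion, $\varepsilon_I\propto\psi_I\bar\psi_I$ is its energy density, $g_{IJ}=g_{JI}$, $g_{II}=0$, and $\kappa>0$ is a normalization. Fermion parity of each copy and rotation invariance allow no other marginal interaction. The symmetry that reverses all the $\psi_I$ forbids mass terms.

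We regularize the free propagator in the same rotation invariant way for every copy, and subtract the logarithms of the cutoff minimally. The functions $\beta_{IJ}=dg_{IJ}/dt$, where $t$ is the logarithm of the length scale, are then power series in the couplings. They are covariant under permutations of the copies and under each duality $\varepsilon_I\to-\varepsilon_I$. For replica symmetric couplings their coefficients are polynomials in $n$, which we evaluate at $n=0$.

A statement holds *to all orders* if it holds for the $\beta$ functions truncated at any order from two loops on, in a neighborhood of $g=0$ that may depend on the order. Our estimates apply equally to couplings that are formal power series in a small parameter. They therefore also exclude lines of fixed points constructed order by order.

## 3 Two-loop equations from the pure model

Represent a monomial in $\beta_{IJ}$ by a graph whose vertices are Ising copies, with one edge for each factor $g_{KL}$. Duality requires odd degree at $I$ and $J$, and even degree elsewhere. The monomial survives when all couplings not appearing in it are set to zero, and the theory then factorizes over the components of the graph. So the graph is connected and its coefficient does not depend on $M$.

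A connected graph with these degrees can be traversed from $I$ to $J$ using each edge once. Listing such walks with two and three steps gives

$$
\beta_{IJ}=\sum_Kg_{IK}g_{KJ}+c_1g_{IJ}^3+c_2\,g_{IJ}\sum_{K\ne I,J}(g_{IK}^2+g_{JK}^2)+c_3\sum_{K,L\ne I,J}g_{IK}g_{KL}g_{LJ}+O(g^4).\tag{4}
$$

The first term is the one-loop result of [5], and we chose $\kappa$ to make its coefficient 1.

The constants follow from two exact properties of the pure two-color model. First, $g_{12}=g$ parametrizes a line of fixed points. Second, along this line the scaling dimensions $X_\pm$ of $\varepsilon_1\pm\varepsilon_2$ obey

$$
X_+X_-=1.\tag{5}
$$

Both properties are classical [18], and have been proved for the lattice model near the decoupling point [19].

For $M=2$, Eq. (4) reduces to $c_1g^3$. The existence of the line gives $c_1=0$.

Next add a third, decoupled copy. The field $(\varepsilon_1\pm\varepsilon_2)\varepsilon_3$ has dimension $X_\pm+1$, and thus RG eigenvalue $1-X_\pm$. Linearizing (4) in $g_{13}$ and $g_{23}$ gives

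$$
1-X_\pm=\pm g+c_2g^2+O(g^3).\tag{6}
$$

Then $X_+X_-=1-(1+2c_2)g^2+O(g^3)$, and (5) gives $c_2=-1/2$.

Finally take two decoupled pairs, with $g_{12}=g$ and $g_{34}=g'$. The field $(\varepsilon_1+\varepsilon_2)(\varepsilon_3+\varepsilon_4)$ has eigenvalue $2-X_+(g)-X_+(g')$, which contains no term $gg'$. Linearizing (4) gives instead $g+g'+c_2(g^2+g'^2)+c_3gg'$, so $c_3=0$. We have obtained

$$
\beta_{IJ}=\sum_Kg_{IK}g_{KJ}-\frac12\,g_{IJ}\sum_{K\ne I,J}(g_{IK}^2+g_{JK}^2)+O(g^4).\tag{7}
$$

Two independent checks are available. For equal couplings, (7) gives $(M-2)(g^2-g^3)$, the two-loop function of the Gross-Neveu model [13]. For $M=3$, with $g_{12}=g_\parallel$ and $g_{13}=g_{23}=g_\perp$, it gives

$$
\beta_\perp=g_\perp g_\parallel-\tfrac12g_\perp(g_\perp^2+g_\parallel^2),\qquad\beta_\parallel=g_\perp^2(1-g_\parallel).
$$

This is the expansion through cubic order of Eq. (22) of [15] for the $su(2)$ current algebra at level 2.

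We can now compare with the scattering equations, which have the form (2) for any pattern of couplings, with one condition for each pair of copies. Near the free fermion point the transmission amplitudes do not vanish. Hence $U=s+iY$, with $s$ real and diagonal, and $Y$ real, symmetric and zero on the diagonal. Unitarity gives $s^2+Y^2=1$ and $[s,Y]=0$, so $Y^2$ is diagonal. Conversely, if $Y^2$ is diagonal, $s=-\sqrt{1-Y^2}$ solves both conditions. Thus *near the Ising point the scattering equations are equivalent to the one-loop equations $\sum_KY_{IK}Y_{KJ}=0$ for $I\neq J$.*

These conditions are not sufficient for a fixed point, even without replicas. Take $M=4$ and

$$
g_{13}=g_{14}=g_{23}=-g_{24}=g,\qquad g_{12}=g_{34}=0.\tag{8}
$$

These are all the couplings invariant under two operations: $1\leftrightarrow2$ combined with $\varepsilon_4\to-\varepsilon_4$, and $3\leftrightarrow4$ combined with $\varepsilon_2\to-\varepsilon_2$. The line (8) is therefore preserved by the RG. The square of the coupling matrix is $2g^2$ times the identity, so the scattering equations have a line of solutions with this symmetry. Yet (7) gives $dg/dt=-g^3+\dots$. This agrees with the criterion of Chaudhuri and Schwartz [20], because the currents $\psi_I\psi_J$ entering (8) do not commute.

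## 4 Fixed points of the disordered model

### 4.1 Generalities

As in [11, 12], let $g_{IJ}$ equal $g_1$ if only the replicas differ, $g_2$ if only the colors differ, and $g_3$ if both differ. The couplings of those papers are $\lambda_\alpha=g_\alpha/4$. Eq. (7) becomes

$$
\begin{aligned}
\beta_1&=(n-2)g_1^2+2(N-1)g_2g_3+(N-1)(n-2)g_3^2+g_1(g_1^2-T),\\
\beta_2&=(N-2)g_2^2+(N-2)(n-1)g_3^2+2(n-1)g_1g_3+g_2(g_2^2-T),\\
\beta_3&=(N-2)(n-2)g_3^2+2g_1g_2+2(n-2)g_1g_3+2(N-2)g_2g_3+g_3(g_3^2-T),
\end{aligned}\tag{9}
$$

where

$$
T=\sum_Kg_{IK}^2=(n-1)g_1^2+(N-1)g_2^2+(N-1)(n-1)g_3^2 .
$$

The quadratic terms reproduce the equations of [11, 12]. We now set $n=0$ and use the variable $h=g_2-g_3$, which measures the four-spin interaction within a sample. Up to quartic terms,

$$
\beta_1=-2g_1^2+2(N-1)hg_3+g_1(g_1^2-T),\tag{10}
$$

$$
\beta_h=h\,\big[(N-2)h-2g_1+h^2+3hg_3+3g_3^2-T\big],\tag{11}
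$$

$$
\beta_3=2g_1(h-g_3)+2(N-2)hg_3+g_3(g_3^2-T),\tag{12}
$$

with $T=-g_1^2+(N-1)h(h+2g_3)$. The line L1 corresponds to the $g_3$ axis, $g_1=h=0$.

Three properties hold to all orders.

**(i)** *$\beta_1=\beta_3=0$ when $g_1=g_3=0$.* In this case the replicas are decoupled.

**(ii)** *$\beta_h=0$ when $h=0$.* For $h=0$ the theory is invariant under independent permutations of the replicas of each color. These permutations exchange pairs coupled by $g_2$ with pairs coupled by $g_3$. Hence $\beta_2=\beta_3$ for all integers $n\ge2$, and so identically in $n$.

**(iii)** *For $h=0$ and $n=0$, the correlation functions of fields of a single color do not depend on $g_3$ or $N$.* To see this, define $E_a=\sum_i\varepsilon_{a,i}$. Since $\varepsilon_I^2=0$ for Grassmann fields, the interaction is proportional to

$$
g_1\sum_aE_a^2+g_3\sum_{a\ne b}E_aE_b .\tag{13}
$$

Expand a correlation function of color $a$ in powers of (13). Each term factorizes over the colors. If a term involves a color $b\neq a$, it contains the factor

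$$
\langle E_b(x_1)\cdots E_b(x_k)\rangle_0=\frac{\delta^kF[m]^n}{\delta m(x_1)\cdots\delta m(x_k)}\bigg|_{m=0},\qquad F[m]=\big\langle e^{\int m\,\varepsilon}\big\rangle_0,\qquad k\ge1,\tag{14}
$$

which vanishes at $n=0$. Only the vertices $g_1E_a^2$ remain, and (iii) follows.

The renormalization of $g_1$ is determined by the two- and four-point functions of one color. Property (iii) therefore implies that at $h=0$ the function $\beta_1=-2g_1^2+2g_1^3+\dots$ depends on $g_1$ alone.

### 4.2 Weak disorder

By (ii) and (iii), the $g_3$ axis is preserved by the RG to all orders. On this axis, Eq. (12) gives

$$
\frac{dg_3}{dt}=g_3^3+O(g_3^4),\qquad\text{i.e.}\qquad\frac{d\lambda_3}{dt}=16\lambda_3^3+O(\lambda_3^4).\tag{15}
$$

The coupling is marginally relevant for both signs and for every $N$.

The origin of this term is easily seen at $N=2$. For $g_1=h=0$ and general $n$, Eq. (9) gives $\beta_3=(1-n)g_3^3$. Closed fermion loops contribute $-ng_3^3$, and the remaining diagrams cancel them at $n=1$, as the fixed line of the pure model requires. The replica limit removes the loops and leaves the remaining diagrams uncancelled.

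Eq. (15) does not yet exclude a line of fixed points that bends away from the axis. We now show that *to all orders, the only fixed points near the origin are the origin and, for $N=2$, the pure line $g_1=g_3=0$.*

Suppose that a sequence of nonzero fixed points tends to the origin. Along a subsequence their directions converge to a zero of the quadratic part of (10)–(12). We first find these zeros. If $h=0$, Eq. (10) gives $g_1=0$. If $h\ne0$, Eq. (11) gives $g_1=(N-2)h/2$, and then at quadratic order

$$
\begin{aligned}
\beta_1+(N-1)\beta_3&=2\,[g_1+(N-1)g_3]\,[(N-1)h-g_1]=Nh\,[g_1+(N-1)g_3],\\
\beta_1-\beta_3&=-2(g_1-g_3)(h+g_1)=-Nh\,(g_1-g_3).
\end{aligned}
$$

This forces $g_1=g_3=0$ and hence $N=2$. The limiting direction is therefore the $g_3$ axis, or the $h$ axis with $N=2$.

Near the $h$ axis, property (i) gives $\beta_1=2hg_3$ and $\beta_3=2hg_1$, up to corrections $o(h)(|g_1|+|g_3|)$. Both vanish only if $g_1=g_3=0$. This is the pure line.

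Near the $g_3$ axis we have $g_1=o(g_3)$ and $h=o(g_3)$. Using (ii) and (iii), the fixed point equations take the form

$$
0=-2g_1^2\,[1+O(g_1)]+2(N-1)hg_3\,[1+O(g_3)],\tag{16}
$$

$$
0=h\,\big[(N-2)h-2g_1+3g_3^2+o(g_3^2)\big],\tag{17}
$$

$$
0=2g_1(h-g_3)+2(N-2)hg_3+g_3^3+o(g_3^3).\tag{18}
$$

Property (iii) is essential here, since it excludes from (16) any term such as $g_3^4$ or $g_1g_3^2$.

Eq. (16) gives $h\simeq g_1^2/[(N-1)g_3]$, so that $|h|\ll|g_1|$ unless both vanish. Eq. (18) then yields

$$
g_1\simeq\frac{g_3^2}{2},\qquad h\simeq\frac{g_3^3}{4(N-1)}\ne0 .\tag{19}
$$

Since $h\neq0$, Eq. (17) requires $g_1\simeq3g_3^2/2$, which contradicts (19). This proves the statement. Equivalently, the only deformation of L1 that cancels $\beta_1$ and $\beta_3$ leaves

$$
\beta_h\simeq\frac{g_3^5}{2(N-1)},\tag{20}
$$

and higher loops cannot alter this leading term.

### 4.3 Weak disorder without color symmetry

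We now let the bond and four-spin couplings, and their distributions, depend on the colors. The general replica symmetric coupling is

$$
g_{(a,i),(b,j)}=h_{ab}\,\delta_{ij}+D_{ab},\qquad(a,i)\ne(b,j),\tag{21}
$$

with $h$ and $D$ real symmetric matrices and $h_{aa}=0$. This makes $N^2$ couplings in all. Up to a positive factor, $D$ is the covariance matrix of the local temperatures of the colors. For real disorder it is positive semidefinite.

Define $\Gamma_{ab}=h_{ab}-\delta_{ab}D_{aa}$, and let $\mathcal J$ be the $n\times n$ matrix with all entries equal to 1. Then $g=\Gamma\otimes1+D\otimes\mathcal J$. Since $\mathcal J^2=n\mathcal J$, the one-loop equations at $n=0$ are

$$
\frac{dh_{ab}}{dt}=(\Gamma^2)_{ab}\quad(a\ne b),\qquad\frac{dD}{dt}=\Gamma D+D\Gamma .\tag{22}
$$

The second equation evolves $D$ by congruence and preserves its positivity. On L1, $D$ has zero diagonal and eigenvalues $(N-1)g_3$ and $-g_3$. So even at one loop, real disorder cannot flow to a point of L1 with $g_3\neq0$.

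Let $\delta>0$ be the largest eigenvalue of $D$. We will show that *to all orders, no fixed point near the origin has all eigenvalues of $D$ above $-\delta/2N$.* This covers every nonzero covariance matrix. The margin makes the conclusion insensitive to changes of scheme $D\to ZDZ^T+O(D^2)$, which can produce negative eigenvalues only of order $\delta^2$.

Suppose that such a fixed point exists. Let $w$ be a unit vector with $Dw=\delta w$, and define

$$
r_a^2=\delta^2+\sum_bh_{ab}^2,\qquad r=\max_ar_a,\qquad\rho=\sum_ar_a|w_a|\ \ge\ \delta .
$$

Below, $C$ denotes constants that depend only on $N$ and on the order of truncation.

Every coupling attached to a copy of color $a$ is at most $2r_a$ in modulus. A connected graph with at least two edges, containing $I$ and $J$, has two distinct edges attached to $I$ and $J$ respectively. A monomial of degree $k\geq2$ in $\beta_{IJ}$ is therefore bounded by $Cr_ar_br^{k-2}$, where $a$ and $b$ are the colors of $I$ and $J$. The fixed point equation for $h$ then gives

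$$
|(\Gamma^2)_{ab}|\le C\,r\,r_ar_b,\qquad a\ne b.\tag{23}
$$

Consider next the equation for $D$. To first order in $D$, this coupling multiplies a product of energy densities in two decoupled replicas, and the two factors renormalize separately. The terms linear in $D$ are thus $\gamma D+D\gamma^T$, where $\gamma=h+G$ is the anomalous dimension matrix of the energy densities in the pure theory.

The monomials of $G_{ab}$ are connected graphs with at least two edges that contain $a$ and $b$. If $a=b$, that vertex has even degree. In both cases $|G_{ab}|\le Cr_ar_b$. Including the one-loop terms quadratic in $D$, the fixed point equation reads

$$
(\Gamma+G)D+D(\Gamma+G^T)=O(r\delta^2).\tag{24}
$$

Applying it to $w$ gives

$$
(\delta+D)\,\Gamma w=-\delta\,Gw-DG^Tw+O(r\delta^2).
$$

The inverse of $\delta+D$ has norm at most $2/\delta$, while $|Gw|$ and $|G^Tw|$ are at most $Cr\rho$. Hence

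$$
|\Gamma w|\le Cr\rho .\tag{25}
$$

On the other hand, (23) gives

$$
|\Gamma w|^2=w\cdot\Gamma^2w\ \ge\ \sum_aw_a^2\Big(D_{aa}^2+\sum_bh_{ab}^2\Big)-Cr\rho^2 .\tag{26}
$$

At least one color has $w_a^2\ge1/N$, and for this color $D_{aa}\ge\delta w_a^2-\delta/2N\ge\delta/2N$. It follows that $\sum_aw_a^2D_{aa}^2\ge\delta^2/4N^3$. The sum in (26) is then at least

$$
\frac1{4N^3}\sum_aw_a^2r_a^2\ \ge\ \frac{\rho^2}{4N^4},
$$

where the last step is the Cauchy-Schwarz inequality. Comparing with (25) yields $1/4N^4\le C(r+r^2)$. This is false for small $r$, and the statement is proved.

### 4.4 Arbitrary disorder strength

We return to the Hamiltonian (1) and to the scattering equations. Since $J_{xy}$ and $K_{xy}$ carry no color index, *each sample* is invariant under color permutations. After the disorder average, the colors can therefore be permuted *independently in each replica*. This group is larger than the group of simultaneous permutations implemented in [11, 12].

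As in those papers, we consider fixed points that have the symmetry of the Hamiltonian. Exchanging $a$ and $b$ in replica $j$ alone maps the process $a_ia_i\to a_ja_j$ to $a_ia_i\to b_jb_j$. Hence

$$
S_4=S_7,\qquad S_5=S_8 ,\tag{27}
$$

whatever the distributions of $J_{xy}$ and $K_{xy}$. The corresponding weak coupling condition is $g_1=g_3$, the case studied in [5]. A nonzero $S_4-S_7$ signals color-dependent disorder and cannot be generated by a random $K_{xy}$. In particular, L1 violates (27) for every $Y\neq0$.

The equations can now be solved completely. In a sector where the color matrix $1-\delta_{ab}$ has eigenvalue $k=N-1$ or $k=-1$, we have $U=u_k+v_k\mathcal J$, with

$$
u_k=S_0-S_7+k(S_1-S_4),\qquad v_k=S_7+kS_4 .
$$

At $n=0$, unitarity of $U$ amounts to $|u_k|=1$ and $\mathrm{Re}(u_kv_k^*)=0$. With (27) these conditions become

$$
|S_0-S_1|=1,\qquad|u|=1,\qquad\mathrm{Re}(uS_4^*)=0,\qquad u\equiv S_0+(N-1)S_1-NS_4 .\tag{28}
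$$

We take $S_4\ne0$, and identify solutions related by an overall sign or by complex conjugation. By (2) there are two cases.

If $X_4=0$, then $u$ is real and we can choose $u=1$. This gives $S_0+(N-1)X_1=1$ and $NY_4=(N-1)Y_1$. If $X_1=0$ as well, then $S_0=1$, and the first equation in (28) forces $Y_1=Y_4=0$, which we excluded. Hence $|S_1|=1$, and the same equation gives $S_0=0$ or $S_0=2X_1$. These options yield $X_1=1/(N-1)$ and $X_1=1/(N+1)$, respectively.

If $X_4\ne0$, then $|S_4|=1$ and $u=\pm iS_4$, so that

$$
S_0+(N-1)S_1=(N\pm i)S_4 .\tag{29}
$$

Taking the squared modulus and adding $(N-1)|S_0-S_1|^2=N-1$ gives

$$
S_0^2+(N-1)|S_1|^2=N+1 .
$$

For $X_1=0$ we would have $S_0^2=1-|S_1|^2$ and then $(N-2)|S_1|^2=N$, which is impossible for $|S_1|\le1$. Hence $|S_1|=1$, $S_0^2=2$ and $S_0=2X_1$. Choosing $S_0=\sqrt2$ and $S_1=e^{i\pi/4}$, the left side of (29) equals $(N-i)S_1$, which leaves two values of $S_4$.

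| Solution | $N$ | $S_0$ | $S_1$ | $S_4=S_7$ |
|---|---|---|---|---|
| W2 | $>2$ | $0$ | $\dfrac{1+i\sqrt{N(N-2)}}{N-1}$ | $i\sqrt{\dfrac{N-2}{N}}$ |
| W4 | $\ge2$ | $\dfrac2{N+1}$ | $\dfrac{1+i\sqrt{N(N+2)}}{N+1}$ | $i\,\dfrac{N-1}{N+1}\sqrt{\dfrac{N+2}N}$ |
| M7 | $\ge2$ | $\sqrt2$ | $e^{i\pi/4}$ | $e^{i\pi/4}$ |
| M9 | $\ge2$ | $\sqrt2$ | $e^{i\pi/4}$ | $e^{i\pi/4}\,\dfrac{N-i}{N+i}$ |

*Table 1: All disordered solutions of (2) and (27) for $n=0$ and $N\geq2$, up to overall sign and complex conjugation. In each case $S_2=0$ and $S_5=S_8=\pm\sqrt{1-|S_4|^2}$. The names are those of [12].*

The result is shown in Table 1. These four solutions appear in [12]; we have shown that they are the only candidates for the model (1). None has a free parameter at fixed $N$. W4, M7 and M9 are also solutions for the disordered $O(N)$ model [21], so W2 is the only one specific to the Ashkin-Teller symmetry. Two independent random couplings thus produce no additional solutions at maximal disorder $|S_4|=1$.

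## 5 Critical indices and superuniversality

By (15), the coupling along L1 runs as $g_3^{-2}(t)\simeq g_3^{-2}(0)-2t$. It is nearly constant for $t\ll g_3^{-2}(0)$, so one may ask whether the magnetic exponents vary at least effectively over this long range of scales.

Property (iii) shows that they do not. Its derivation uses only the factorization over colors and Eq. (14). It is therefore valid with a lattice regularization, for spin fields, and with a temperature shift and a magnetic field included in the unperturbed measure. At $g_1=h=0$ no vertex survives. Thus *along L1, every correlation function of a single color equals that of decoupled pure Ising replicas, to all orders in $g_3$.* In particular,

$$
X_\sigma=\tfrac18,\qquad X_\varepsilon=1,\qquad\beta=\tfrac18,\qquad\gamma=\tfrac74,\qquad\nu=1,\tag{30}
$$

where $\beta$ and $\gamma$ now denote the usual magnetic exponents. There are no logarithmic corrections, and the $k$-th moment of the spin correlator decays as $|x|^{-k/4}$.

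The independence of $N$ found in [12] for the thermal exponents therefore extends to the magnetic ones, and to the single-color scaling functions. Eq. (14) identifies the mechanism of this superuniversality.

The coupling $g_3$ is visible only in fields that involve at least two colors. At first order, the dimension of the polarization $\sigma_a\sigma_b$ is affected only by the coupling between the two copies involved. It is then given by the relation $X_{\sigma_a\sigma_b}=X_+/4$ of the pure model [18]. Using (6), we find the effective dimension

$$
X_{\sigma_a\sigma_b}=\tfrac14\,(1-g_3)+O(g_3^2),\tag{31}
$$

which drifts according to (15).

It follows that L1 cannot account for the parameter-dependent exponents reported in [8, 9]. It is excluded by the symmetry of the model (1), and its weakly coupled part is neither a line of fixed points nor a source of varying magnetic exponents. Our results are consistent with the Ising behavior found in [3–7].

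## 6 Conclusion

We determined the fixed points of the disordered $N$-color Ashkin-Teller model near the decoupling point, to all orders of replica symmetric perturbation theory. The line of scattering solutions found in [11, 12] is an RG trajectory, along which the single-color correlations are exactly those of the Ising model. No random fixed point replaces it, and for real disorder this remains true without any color symmetry. At arbitrary disorder strength, the full symmetry of the replicated lattice model leaves the four candidates of Table 1.

The comparison also clarifies the role of the scattering equations. Near the Ising point they contain exactly the one-loop information, and the example (8) shows that they can have solutions that are not fixed points even in a pure system.

We have not established which of the four solutions in Table 1 are realized as conformal field theories. For color-dependent disorder, our perturbative arguments also do not exclude fixed points at finite coupling. Settling these questions requires conditions beyond two-particle crossing and unitarity.
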